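\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{Accumulation of eigenvalues to every order for inhomogeneous nonlinear Schr\"odinger equations with competing singular nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spectrum of the scale-invariant problem $-\Delta u+|x|^{-b}|u|^{q-2}u=\lambda|x|^{-a}|u|^{p-2}u$ in $\R^N$, for which Gloss, Perera and Ribeiro constructed an unbounded sequence of minimax eigenvalues. We prove that, in every dimension $N\ge2$ and for all admissible exponents, the spectrum is not discrete and has infinite Cantor--Bendixson rank. Eigenvalues accumulate at finite values, these accumulation points accumulate in turn, and so on. Accumulation points of any prescribed finite order occur in every interval $(\lambda,(1+\eps)\lambda)$ with $\lambda$ large. In particular, the minimax sequence misses infinitely many eigenvalues in bounded intervals. The proof combines the instability at infinity of symmetric eigenfunctions with an accumulation principle, based on localization in equivariant homology, that can be iterated. We also show that the radial spectrum is discrete and that the first eigenvalue is simple and isolated.

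\bigskip
\noindent\textbf{Keywords:} inhomogeneous nonlinear Schr\"odinger equations; scaled eigenvalue problems; non-discrete spectrum; Morse index; equivariant homology.

\medskip
\noindent\textbf{MSC 2020:} \textit{Primary:} 35P30, 35J61; \textit{Secondary:} 35J20, 35Q55, 58E05.
\end{abstract}

\tableofcontents

\section{Introduction}

Nonlinear Schr\"odinger equations with spatially decaying coefficients describe the propagation of waves in nonuniform media. When a defocusing and a focusing term compete, one is led to
\[
i\partial_tu+\Delta u=|x|^{-b}|u|^{q-2}u-\lambda|x|^{-a}|u|^{p-2}u,\qquad (t,x)\in\R\times\R^N.
\]
See \cite{GPR} for an account of the dispersive and elliptic literature. For a suitable relation between the exponents both terms scale like the Laplacian, and the stationary equation
\begin{equation}\label{P}
-\Delta u+\frac{|u|^{q-2}u}{|x|^b}=\lambda\,\frac{|u|^{p-2}u}{|x|^a}\qquad\text{in }\R^N
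\end{equation}
becomes an eigenvalue problem. Throughout the paper we assume
\begin{equation}\tag{$\mathcal H$}\label{H}
N\ge2,\qquad 0\le b<2<p<q,\qquad (N-2)q<2(N-b),\qquad a=2-\delta(p-2),
\end{equation}
where $\delta=(2-b)/(q-2)$. Then $b<a<2$, and \eqref{P} is invariant under $u\mapsto u_t:=t^\delta u(t\,\cdot)$.

Problems of this type appeared in the work of Ianni and Ruiz \cite{IR} on the Schr\"odinger--Poisson--Slater equation, and Mercuri and Perera \cite{MP} developed a general theory for them. Gloss, Perera and Ribeiro \cite{GPR} applied it to \eqref{P}. They obtained minimax eigenvalues $\lambda_k\to\infty$, and solved a range of perturbed equations according to the position of $\lambda$ relative to the spectrum. The method has since been extended to several other operators \cite{MMP,Pe,PW}. In this theory the scaled spectrum plays the part that the Dirichlet spectrum plays in bounded domains, and several existence theorems require that $\lambda$ is not an eigenvalue (\cite[Theorem 1.8]{GPR}, or the Br\'ezis--Nirenberg theorem of \cite{Pe}). It is therefore important to know whether the spectrum is discrete and whether the $\lambda_k$ exhaust it.

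These are classical questions of nonlinear spectral theory \cite{FNSS}. Binding and Rynne \cite{BR} found eigenvalues outside the Ljusternik--Schnirelman sequence for $p$-Laplacians with weights or potentials, and Bobkov \cite{Bo} recently did so for the Dirichlet $p$-Laplacian on rectangles. Brasco and Franzina \cite{BF} obtained non-discrete spectra for subhomogeneous problems on specially chosen disconnected sets.

We answer both questions for \eqref{P} in the negative, under \eqref{H} alone. Although the equation is semilinear, the variational problem is compact, and there is no domain or potential to choose, the eigenvalues accumulate to every finite order.

\subsection{Variational framework}

Let $L^r_\eta=L^r(\R^N;|x|^{-\eta}dx)$, and let $E=\{u\in L^q_b:\nabla u\in L^2\}$ with norm $\|u\|=(\|\nabla u\|_2^2+\|u\|_{L^q_b}^2)^{1/2}$. Set
\[
I(u)=\frac12\int_{\R^N}|\nabla u|^2dx+\frac1q\int_{\R^N}\frac{|u|^q}{|x|^b}dx,\qquad J(u)=\frac1p\int_{\R^N}\frac{|u|^p}{|x|^a}dx,
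\]
\[
\Phi_\lambda=I-\lambda J,\qquad \Psi=I/J\ \text{ on }E\setminus\{0\},\qquad \M=\{u\in E:I(u)=1\}.
\]
An \emph{eigenfunction} with \emph{eigenvalue} $\lambda$ is a nonzero critical point of $\Phi_\lambda$. The set of eigenvalues is denoted by $\sigma$. We put
\[
\ell=2\delta+2-N=q\delta+b-N=p\delta+a-N>0,\qquad \gamma=\frac{2(q-p)}{q-2}.
\]
We use the following facts from \cite[Corollary 2.3, Proposition 2.5, Lemmas 3.1 and 3.2]{GPR}.
\begin{itemize}
\item[(F1)] $E$ is reflexive and compactly embedded in $L^p_a$.
\item[(F2)] The map $(u,t)\mapsto u_t$ is continuous, $I(u_t)=t^\ell I(u)$ and $J(u_t)=t^\ell J(u)$.
\item[(F3)] If $u_n\rightharpoonup u$ and $I'(u_n)(u_n-u)\to0$, then a subsequence converges strongly.
\item[(F4)] An eigenfunction $u$ with eigenvalue $\lambda$ is in $C^2(\R^N\setminus\{0\})$ and satisfies $\Psi(u)=\lambda$.
\end{itemize}
Since $p,q>2$, the functionals $I$ and $J$ are of class $C^2$. The minimax eigenvalues are $\lambda_k=\inf_A\sup_A\Psi$, where $A$ runs over the symmetric subsets of $\M$ of cohomological index at least $k$. They satisfy $\lambda_1=\min\Psi>0$ and $\lambda_k\to\infty$ \cite[Theorem 3.3]{GPR}.

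Write $x=(\rho\cos\varphi,\rho\sin\varphi,z)$ with $z\in\R^{N-2}$, the variable $z$ being absent if $N=2$. For $k\in\mathbb N$ let
\[
Y_k=\big\{u\in E:\ u=u(\rho,\varphi,|z|),\ \ u(\rho,\varphi+\pi/k,|z|)=-u(\rho,\varphi,|z|)\big\},\qquad \Lambda_k=\inf_{Y_k\setminus\{0\}}\Psi .
\]

\subsection{Main theorems}

Put $\sigma^{(0)}=\sigma$, and let $\sigma^{(n+1)}$ be the set of finite limits of strictly increasing sequences in $\sigma^{(n)}$. The set $\sigma$ is closed by Lemma \ref{lem:PS}, so $\sigma^{(n)}$ is contained in its $n$-th Cantor--Bendixson derivative.

\begin{theorem}\label{th:main}
Assume \eqref{H}. For every $n\in\mathbb N$ there is $m_n$ such that
\[
\Lambda_{3^nm}\in\sigma^{(n)}\qquad\text{for all integers } m\ge m_n.
\]
Moreover, $\Lambda_k/k^\gamma$ has a finite positive limit as $k\to\infty$. Hence, for every $n$ and $\eps>0$, the interval $(\lambda,(1+\eps)\lambda)$ meets $\sigma^{(n)}$ for all sufficiently large $\lambda$.
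\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{H}. The spectrum of \eqref{P} has infinite Cantor--Bendixson rank and contains a subset of order type $\boldsymbol\omega^{\boldsymbol\omega}$. For every $\eps>0$ and all large $\lambda$, the interval $(\lambda,(1+\eps)\lambda)$ contains infinitely many eigenvalues that do not belong to $(\lambda_k)$.
\end{corollary}

The last statement holds for any sequence tending to infinity in place of $(\lambda_k)$, so it does not depend on the choice of index. For a large range of exponents, accumulation already takes place at the lowest eigenvalue with an odd eigenfunction.

\begin{theorem}\label{th:odd}
Assume \eqref{H}, $N\ge3$ and $\ell^2\le4(N-2)$. Then
\[
\Lambda_{\rm odd}:=\inf\{\Psi(u):u\in E\setminus\{0\}\text{ is odd in }x_1\}
\]
is the limit of a strictly increasing sequence of eigenvalues. The condition on $\ell$ holds whenever $q$ is at least the mass-critical exponent $2+2(2-b)/N$.
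\end{theorem}

Our last theorem shows that accumulation is a purely nonradial phenomenon and stays away from the bottom of the spectrum.

\begin{theorem}\label{th:rad}
Assume \eqref{H}.
\begin{itemize}
\item[(i)] A bounded interval contains only finitely many eigenvalues that have a radial eigenfunction. For each of them the radial eigenfunction is unique up to sign and scaling.
\item[(ii)] All eigenfunctions associated with $\lambda_1$ are radial, so $\lambda_1$ is simple. Moreover, $\lambda_1$ is isolated in $\sigma$.
\end{itemize}
\end{theorem}

Thus the nonresonance hypothesis of \cite[Theorem 1.8]{GPR} holds on an interval to the right of $\lambda_1$, but in general it is strictly stronger than $\lambda\notin\{\lambda_k\}$. We do not know whether $\sigma$ is countable, or whether it has empty interior.

Let us describe the proof of Theorem \ref{th:main}. In logarithmic coordinates \eqref{P} is the equation of a traveling wave on a cylinder, with an exponentially weighted energy as in \cite{LMN}. Along sequences of radii tending to infinity, every eigenfunction behaves like $|x|^{-\delta}w(x/|x|)$ for a nonzero solution $w$ of an equation on the sphere. If $w$ is sufficiently unstable, the eigenfunction has infinite Morse index. We prove that this happens for eigenfunctions in $Y_{3m}$ when they are perturbed in $Y_m$, provided $m$ is large and the eigenvalue is $O(m^\gamma)$.

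The idea that a symmetric solution of infinite index generates a sequence of critical values converging to its level is due to Corlette and Wald \cite{CW}, who used a reflection symmetry and a singular harmonic map. It is also related to Clark's theorem \cite{Cl}. To reach higher orders we have to apply such an argument to the newly produced critical values, which may be degenerate, non-isolated and non-minimizing. Proposition \ref{prop:acc} does this by means of the localization theorem of Smith and Borel. Its conclusion reproduces its topological hypothesis, so it can be iterated along the chain $Y_{3^nm}\subset\dots\subset Y_{3m}\subset Y_m$.

\subsection*{Organization of the paper}

Section \ref{sec:pre} contains the compactness properties and the analysis at infinity. The accumulation principle is established in Section \ref{sec:ess}. In Section \ref{sec:proofs} we prove the instability of symmetric profiles and deduce Theorems \ref{th:main} and \ref{th:odd}. Section \ref{sec:rad} treats the radial spectrum and the first eigenvalue.

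\section{Preliminaries}\label{sec:pre}

\subsection{Symmetry classes}

The group $\{\pm1\}\times O(N)$ acts on $E$, and on functions on $\Sph=S^{N-1}$, by $u\mapsto\pm u\circ R^{-1}$. This action preserves $I$ and $J$ and commutes with the scaling. A \emph{symmetry class} is the nonzero subspace $Y\subset E$ fixed by a closed subgroup. A function on $\Sph$ is \emph{of type $Y$} if it is fixed by that subgroup. The set $\M\cap Y$ is a complete $C^2$ Finsler manifold. The projection $\pi(u)=u_t$, $t=I(u)^{-1/\ell}$, maps $Y\setminus\{0\}$ onto $\M\cap Y$. It is homotopic to the identity through equivariant maps that preserve $\Psi$.

\begin{lemma}\label{lem:PS}
Let $Y$ be a symmetry class. The restriction of $\Psi$ to $\M\cap Y$ attains its infimum and satisfies the Palais--Smale condition. Its critical points are the eigenfunctions lying in $\M\cap Y$, and the critical value is the eigenvalue.
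\end{lemma}

\begin{proof}
By (F1), $J$ attains its maximum on the weakly compact set $\{u\in Y:I(u)\le1\}$, and by (F2) it does so on $\M$. A Palais--Smale sequence of $\Psi=1/J$ satisfies $J'(u_n)-\mu_nI'(u_n)\to0$ in $Y^*$ for some $\mu_n\in\R$. Testing with $u_n$ and using $2\le I'(u_n)u_n\le q$, we see that $\mu_n$ stays in a compact subset of $(0,\infty)$ for large $n$. If $u_n\rightharpoonup u$, then $I'(u_n)(u_n-u)\to0$ by (F1), and (F3) applies. Finally, if $\Phi_\lambda'(u)$ vanishes on $Y$ for some $u\in Y$, then it vanishes on $E$, as one sees by averaging test functions over the group. The last assertion now follows from (F4).
\end{proof}

\subsection{Profiles at infinity}

Write $u(x)=|x|^{-\delta}v(s,\theta)$ with $s=\log|x|$ and $\theta=x/|x|$. Equation \eqref{P} becomes
\begin{equation}\label{cyl}
v_{ss}-\ell v_s+\Delta_\Sph v+f_\lambda(v)=0\qquad\text{on }\R\times\Sph,
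\end{equation}
where
\[
f_\lambda(t)=\lambda|t|^{p-2}t-|t|^{q-2}t-\kappa t,\qquad\kappa=\delta(N-2-\delta).
\]
Let $F_\lambda(t)=\int_0^tf_\lambda$. A \emph{profile} is a nonzero classical solution of
\begin{equation}\label{sph}
-\Delta_\Sph w=f_\lambda(w)\qquad\text{on }\Sph .
\end{equation}
We associate with $v$ the function
\[
\mathcal E(s)=\int_\Sph\Big(\frac12v_s^2-\frac12|\nabla_\Sph v|^2+F_\lambda(v)\Big)d\theta .
\]

\begin{lemma}\label{lem:tail}
Let $u$ be an eigenfunction with eigenvalue $\lambda\le\Lambda$.
\begin{itemize}
\item[(i)] $v$ is bounded in $C^{2,1/2}(\R\times\Sph)$ by a constant depending only on $\Lambda$ and the exponents. Moreover, $|v|\le Ce^{\eps s}$ for some $C,\eps>0$.
\item[(ii)] $\mathcal E'(s)=\ell\int_\Sph v_s^2$ and $\mathcal E(-\infty)=0<\mathcal E(+\infty)<\infty$.
\item[(iii)] Every sequence $s_j\to+\infty$ has a subsequence along which $v(\cdot+s_j,\cdot)$ converges in $C^2_{\rm loc}$ to a profile $w$, and $\int_\Sph(F_\lambda(w)-\frac12|\nabla_\Sph w|^2)=\mathcal E(+\infty)$.
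\end{itemize}
\end{lemma}

\begin{proof}
Take $M$ so large that $f_\lambda(t)\le-\frac12t^{q-1}$ for $t\ge M$, and that $\bar v=M(1-(s-s_0)^2)^{-2/(q-2)}$ satisfies $\bar v''-\ell\bar v'\le\frac12\bar v^{q-1}$ for $|s-s_0|<1$. Then $\pm v-\bar v$ cannot have a positive maximum. As $s_0$ is arbitrary, $|v|\le M$, and elliptic estimates give the first part of (i). Since $v$ is Lipschitz and $\iint e^{-\ell s}|v|^q<\infty$, we have $|v|^{q+N}\le Ce^{\ell s}$, which is the second part. By interpolation $\nabla v\to0$ as $s\to-\infty$, so $\mathcal E(-\infty)=0$.

Multiplying \eqref{cyl} by $v_s$ gives the formula for $\mathcal E'$. The function $\mathcal E$ is bounded, and $v_s\not\equiv0$ because $v$ is nonzero and vanishes at $-\infty$. This proves (ii) and shows that $v_s\in L^2(\R\times\Sph)$. Any limit of $v(\cdot+s_j,\cdot)$ is therefore independent of $s$. It solves \eqref{sph} and satisfies the identity in (iii), so it is nonzero.
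\end{proof}

For a profile $w$ and a real or complex valued $h\in H^1(\Sph)$ we set
\[
Q_w(h)=\int_\Sph\Big(|\nabla_\Sph h|^2+\Big(\frac{\ell^2}4-f_\lambda'(w)\Big)|h|^2\Big)d\theta .
\]
The relevance of this form comes from the following identity. Let $\phi=|x|^{-(N-2)/2}\zeta(s)h(\theta)$, with $\zeta\in C_c^\infty(\R)$ and $h$ real. Since $(N-2)^2/4-\kappa=\ell^2/4$,
\begin{equation}\label{second}
\Phi_\lambda''(u)(\phi,\phi)=\iint\Big[\zeta'^2h^2+\zeta^2\Big(|\nabla_\Sph h|^2+\Big(\frac{\ell^2}4-f_\lambda'(v)\Big)h^2\Big)\Big]ds\,d\theta .
\end{equation}

\section{Essential values and the accumulation principle}\label{sec:ess}

In this section $\nu\in\{2,3\}$ is fixed and $H_*$ is singular homology with coefficients in $\Z_\nu$. For a symmetry class $Y$ and $\alpha>0$ we use the \emph{open} sublevel sets
\[
Y^\alpha=\{u\in Y\setminus\{0\}:\Psi(u)<\alpha\}.
\]
A singular chain in $Y^\alpha$ lies in $Y^{\alpha'}$ for some $\alpha'<\alpha$. Maps between homology groups are induced by inclusion unless stated otherwise.

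\subsection{Essential values}

Lemma \ref{lem:PS}, the projection $\pi$ and the deformation lemma \cite[Theorem II.3.11]{St} give the following statement.
\begin{itemize}
\item[(D)] Let $K$ be the compact set of critical points of $\Psi$ on $\M\cap Y$ at level $c$. Let $\mathcal N$ be a neighborhood of $K$ in $\M\cap Y$, empty if $K$ is empty. For all $\beta>c$ close to $c$ there is a homotopy, along which $\Psi$ does not increase, from the identity of $Y^\beta$ to a map $D:Y^\beta\to\M\cap(Y^c\cup\mathcal N)$.
\end{itemize}
The next notion is a homological variant of the essential values of \cite{DL}.

\begin{definition}
A number $c>0$ is an \emph{essential value} of $Y$ if there are $\beta_1>c$ and a nonzero class in $H_*(Y^{\beta_1},Y^c)$ that lies in the image of $H_*(Y^\beta,Y^c)$ for every $\beta\in(c,\beta_1)$.
\end{definition}

\begin{lemma}\label{lem:ess}
\begin{itemize}
\item[(i)] Essential values are eigenvalues.
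\item[(ii)] The minimum of $\Psi$ on $Y\setminus\{0\}$ is an essential value of $Y$.
\item[(iii)] If $H_*(Y^\beta,Y^\alpha)\ne0$, then $[\alpha,\beta)$ contains an essential value of $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
If $c\notin\sigma$, then (D) gives $H_*(Y^\beta,Y^c)=0$ for $\beta$ close to $c$, which proves (i). For (ii), the set $Y^c$ is empty and we take the class in $H_0$ of a minimizer. For (iii), take $\xi\neq0$ in $H_*(Y^\beta,Y^\alpha)$. Let $c$ be the infimum of those $\alpha'\in[\alpha,\beta]$ for which $\xi$ comes from $H_*(Y^{\alpha'},Y^\alpha)$. Since chains have compact support and $\xi\ne0$, this infimum is not attained, so $c<\beta$. By the exact sequence of a triple, the image of $\xi$ in $H_*(Y^\beta,Y^c)$ is nonzero. It comes from $H_*(Y^{\alpha'},Y^c)$ for every $\alpha'\in(c,\beta)$.
\end{proof}

\subsection{The accumulation principle}

Let $Y$ be a symmetry class. Let $\tau\in\{\pm1\}\times O(N)$ commute with the group defining $Y$, and suppose that $\tau^\nu$ is the identity on $Y$. Then $\tau$ generates an action of $G=\Z_\nu$ on $Y$. We assume that $X=\{u\in Y:\tau u=u\}$ is nonzero, so that it is again a symmetry class. We call a real function $h\in H^1(\Sph)$ \emph{transversal} if it is of type $Y$ and $\sum_{i=0}^{\nu-1}\tau^ih=0$.

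\begin{proposition}\label{prop:acc}
Let $c$ be an essential value of $X$. Assume that
\begin{itemize}
\item[(U)] for every profile $w$ of type $X$ with $\lambda=c$ there is a transversal $h$ with $Q_w(h)<0$.
\end{itemize}
Then $c$ is the limit of a strictly increasing sequence of essential values of $Y$.
\end{proposition}

The proof uses the Borel homology $H^G_*(A,B)=H_*(EG\times_GA,EG\times_GB)$ of an invariant pair. We recall the standard facts that we need; see \cite[Chapter VII]{Br} and \cite[Chapter III]{tD}. Let $\mathsf e_j$ be a generator of $H_j(BG)\cong\Z_\nu$.
\begin{itemize}
\item[(B1)] If the action is trivial, then $H_*^G(A,B)=H_*(A,B)\otimes H_*(BG)$.
\item[(B2)] If $H_*(A,B)=0$, then $H^G_*(A,B)=0$.
\item[(B3)] If $B\subset A$ are invariant open sets in a $d$-dimensional representation of $G$, then $H^G_j(A^G,B^G)\to H_j^G(A,B)$ is an isomorphism for $j>d+1$. Here $A^G$ and $B^G$ are the fixed point sets.
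\end{itemize}
The localization statement (B3) follows from the five lemma, because $G$ acts freely off the fixed set and so $H^G_j(A,A^G)=H_j(A/G,A^G)=0$ for $j>d$. We first show that it survives in infinite dimensions if the levels are raised slightly.

\begin{lemma}\label{lem:loc}
Let $0<\alpha<\beta$ and $\alpha'<\beta'$, with $\alpha<\alpha'$ and $\beta<\beta'$. There is $j_0$ with the following property. If $j\ge j_0$, $\xi\in H_i(X^\beta,X^\alpha)$, and $\xi\otimes\mathsf e_j$ maps to zero in $H_*^G(Y^\beta,Y^\alpha)$, then $\xi$ maps to zero in $H_i(X^{\beta'},X^{\alpha'})$.
\end{lemma}

\begin{proof}
The set $\mathcal B=\{u\in Y:I(u)\le1\}$ is convex and invariant, and it is totally bounded in $L^p_a$. For $\eps>0$, a Schauder projection is a continuous map $\Pi_0$ from $\mathcal B$ into the convex hull of a finite subset of $\mathcal B$ with $\|\Pi_0u-u\|_{L^p_a}\le\eps$. The average $\Pi=\nu^{-1}\sum_r\tau^{-r}\Pi_0\tau^r$ satisfies the same estimate and is equivariant. It takes values in $\mathcal B\cap Z$ for a finite-dimensional invariant subspace $Z$.

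Choose $\eps$ so that $J$ varies by less than $\min\{1/\alpha-1/\alpha',1/\beta-1/\beta'\}$ along each segment $[u,\Pi u]$. Since $I\le1$ on these segments, $\Pi\pi$ is an equivariant map
\[
(Y^\beta,Y^\alpha)\to(Y^{\beta'}\cap Z,Y^{\alpha'}\cap Z),
\]
and its restriction to $(X^\beta,X^\alpha)$ is homotopic to the inclusion into $(X^{\beta'},X^{\alpha'})$. Let $\xi'=(\Pi\pi)_*\xi\in H_i(X^{\beta'}\cap Z,X^{\alpha'}\cap Z)$. By naturality, $\xi'\otimes\mathsf e_j$ maps to zero in $H^G_*(Y^{\beta'}\cap Z,Y^{\alpha'}\cap Z)$. If $j\ge j_0:=\dim Z+2$, then (B3) and (B1) give $\xi'=0$, and the conclusion follows.
\end{proof}

Next we turn (U) into a supply of negative directions that serves all eigenfunctions at once.

\begin{lemma}\label{lem:test}
Assume {\rm(U)}. There is a sequence of nonzero smooth functions $\phi_l\in Y$, supported in pairwise disjoint compact annuli and satisfying $\sum_i\tau^i\phi_l=0$, with the following property. For every eigenfunction $u\in X$ with eigenvalue $c$, we have $\Phi_c''(u)(\phi_l,\phi_l)<0$ for infinitely many $l$.
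\end{lemma}

\begin{proof}
Let $(h_r)$ be a sequence of nonzero smooth transversal functions, every tail of which is dense among the transversal functions in $H^1(\Sph)$. Choose $\zeta_r\in C_c^\infty(\R)$, supported in pairwise disjoint compact intervals, with $\|\zeta_r\|_2=1$ and $\|\zeta_r'\|_2\to0$. Let $s_j\to\infty$ so fast that the functions $\zeta_r(\cdot-s_j)$, $r\le j$, are supported in pairwise disjoint intervals. We take for $(\phi_l)$ an enumeration of
\[
\phi_{j,r}=|x|^{-(N-2)/2}\zeta_r(s-s_j)h_r(\theta),\qquad r\le j.
\]
Given $u$, pass to a subsequence along which $v(\cdot+s_j,\cdot)$ converges to a profile $w$, necessarily of type $X$. By (U) there is $r$ with $Q_w(h_r)+\|\zeta_r'\|_2^2\|h_r\|_2^2<0$. By \eqref{second}, $\Phi_c''(u)(\phi_{j,r},\phi_{j,r})$ tends to this number along the subsequence.
\end{proof}

We use these directions to push homology classes below the level $c$, in the spirit of the Morse index estimates of \cite{LS}.

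\begin{lemma}\label{lem:push}
Under the hypotheses of Proposition \ref{prop:acc}, let $\beta_0>c$ and $j\ge0$. There is $\beta\in(c,\beta_0)$ such that $\xi\otimes\mathsf e_j$ maps to zero in $H^G_*(Y^{\beta_0},Y^c)$ for every $\xi\in H_*(X^\beta,X^c)$.
\end{lemma}

\begin{proof}
Let $L$ be the nontrivial irreducible real representation of $G$, so that $\dim L=\nu-1$. The orbit of $\phi_l$ spans a copy of $L$. Let $T_l:L\to Y$ be an equivariant linear map taking a unit vector to $\phi_l$. For $u\in X$ the forms $\Phi_c'(u)$ and $\Phi_c''(u)$ are $G$-invariant. Hence, for $y\in L$,
\begin{equation}\label{inv}
\Phi_c'(u)T_ly=0,\qquad\Phi_c''(u)(T_ly,T_ly)=|y|^2\,\Phi_c''(u)(\phi_l,\phi_l).
\end{equation}
Put $\chi_l(u)=\max\{0,-\Phi_c''(u)(\phi_l,\phi_l)\}$, which is continuous in $u$. Let $K$ be the compact set of critical points on $\M\cap X$ at level $c$. By Lemma \ref{lem:test} and compactness, we can choose successively pairwise disjoint finite sets $A_0,\dots,A_j\subset\mathbb N$ such that $\sum_{l\in A_i}\chi_l>0$ on $K$ for each $i$.

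Let $\Sigma$ be the unit sphere of $L^{j+1}$. For $u\in X$ and $y=(y_0,\dots,y_j)\in\Sigma$ define
\[
T(u,y)=\sum_{i=0}^j\sum_{l\in A_i}\chi_l(u)\,T_ly_i .
\]
The supports of the $\phi_l$ are disjoint, so \eqref{inv} gives $\Phi_c'(u)T(u,y)=0$ and
\[
\Phi_c''(u)(T(u,y),T(u,y))=-\sum_{i=0}^j|y_i|^2\sum_{l\in A_i}\chi_l(u)^3 .
\]
This is negative on the compact set $K\times\Sigma$, and $J=1/c$ on $K$. By Taylor's formula and the continuity of $\Phi_c''$, there are $t_0,c_0>0$ and an open neighborhood $\mathcal N'$ of $K$ in $\M\cap X$ such that
\begin{equation}\label{gain}
\Phi_c(u+tT(u,y))\le\Phi_c(u)-c_0t^2,\qquad J(u+tT(u,y))\ge\frac1{2c}
\end{equation}
for $u\in\mathcal N'$, $y\in\Sigma$ and $0\le t\le t_0$. Take a continuous $\chi:\M\cap X\to[0,1]$ that is supported in $\mathcal N'$ and equals $1$ on a neighborhood $\mathcal N$ of $K$. Choose $\beta\in(c,\beta_0)$ so close to $c$ that (D) holds for $X$ and $\mathcal N$, and that
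\begin{equation}\label{beta}
1-\frac c\beta<\min\Big\{c_0t_0^2,\ \frac{\beta_0-c}{2c}\Big\}.
\end{equation}
Starting from the projection $(u,y)\mapsto u$ on $X^\beta\times\Sigma$, follow the homotopy in (D), and then the homotopy
\[
(u,y,t)\longmapsto Du+t\,\chi(Du)\,T(Du,y),\qquad0\le t\le t_0 .
\]
Both are equivariant. We have $\Phi_c(Du)<1-c/\beta$ and $\Phi_{\beta_0}=\Phi_c-(\beta_0-c)J$. So \eqref{gain} and \eqref{beta} show that the homotopy stays in $Y^{\beta_0}$ and maps $X^c\times\Sigma$ into $Y^c$ at all times. It ends in $Y^c$, because either $Du\in X^c$ or $\chi(Du)=1$. Therefore the composition
\[
H_*^G(X^\beta\times\Sigma,X^c\times\Sigma)\to H^G_*(X^\beta,X^c)\to H_*^G(Y^{\beta_0},Y^c),
\]
whose first map is induced by the projection, is zero. The action on $\Sigma$ is free, so the first group is $H_*(X^\beta,X^c)\otimes H_*(\Sigma/G)$. Since $\Sigma/G$ is a skeleton of $BG$ of dimension at least $j$, the class $\xi\otimes\mathsf e_j$ lies in the image of the first map.
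\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:acc}]
Suppose that an interval $[\alpha_0,c)$ with $0<\alpha_0<c$ contains no essential value of $Y$. By Lemma \ref{lem:ess}(iii) and (B2),
\begin{equation}\label{acyc}
H^G_*(Y^{\alpha_2},Y^{\alpha_1})=0\qquad\text{for }\alpha_0\le\alpha_1\le\alpha_2\le c .
\end{equation}
Fix $\alpha\in(\alpha_0,c)$. Any class in $H_*(X^c,X^\alpha)$ comes from $H_*(X^{\alpha_2},X^{\alpha_1})$ for some $\alpha_0<\alpha_1<\alpha<\alpha_2<c$. It is therefore zero by \eqref{acyc} and Lemma \ref{lem:loc}. Thus $H_*(X^c,X^\alpha)=0$.

As $c$ is essential for $X$, there is a nonzero $\xi\in H_i(X^{\beta_1},X^c)$ that comes from $H_i(X^\beta,X^c)$ for all $\beta\in(c,\beta_1)$. Fix $\beta_0\in(c,\beta_1)$. Let $j=j_0$ be given by Lemma \ref{lem:loc} for the pairs of levels $(\alpha,\beta_0)$ and $(c,\beta_1)$, and then let $\beta$ be given by Lemma \ref{lem:push}. Choose a preimage of $\xi$ in $H_i(X^\beta,X^c)$. It lifts to $H_i(X^\beta,X^\alpha)$ because $H_*(X^c,X^\alpha)=0$. Let $\tilde\xi$ be the image of this lift in $H_i(X^{\beta_0},X^\alpha)$.

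By Lemma \ref{lem:push}, $\tilde\xi\otimes\mathsf e_j$ maps to zero in $H_*^G(Y^{\beta_0},Y^c)$. By \eqref{acyc}, the map $H^G_*(Y^{\beta_0},Y^\alpha)\to H_*^G(Y^{\beta_0},Y^c)$ is an isomorphism, so $\tilde\xi\otimes\mathsf e_j$ already maps to zero in $H^G_*(Y^{\beta_0},Y^\alpha)$. Lemma \ref{lem:loc} now says that the image of $\tilde\xi$ in $H_i(X^{\beta_1},X^c)$ is zero. This image is $\xi$, a contradiction.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Instability of symmetric profiles}

For $k=3m$ let $\tau u(\rho,\varphi,z)=-u(\rho,\varphi+\pi/k,z)$. Then $\tau^3$ is the identity on $Y_m$, and the fixed space of $\tau$ in $Y_m$ is $Y_k$. We verify (U) for this action.

The invariance in $z$ makes profiles functions of two variables. This lets us use the chord theorem of L\'evy and Hopf \cite{Ho}: \emph{if a compact connected subset of the plane contains two points differing by $j\mathbf v$, with $j\in\mathbb N$, then it contains two points differing by $\mathbf v$.}

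\begin{proposition}\label{prop:unst}
For every $A>0$ there is $k_0$ with the following property. Let $k=3m\ge k_0$ and $0<\lambda\le Ak^\gamma$, and let $w$ be a profile of type $Y_k$. Then there is a real $h\in H^1(\Sph)$ of type $Y_m$ with $h+\tau h+\tau^2h=0$ and $Q_w(h)<0$.
\end{proposition}

\begin{proof}
Let $\omega=e^{2\pi i/3}$. It suffices to find a complex valued $h$, invariant under $O(N-2)$, such that
\begin{equation}\label{bloch}
h(\rho,\varphi+\pi/k,z)=-\omega\,h(\rho,\varphi,z)
\end{equation}
and $Q_w(h)<0$. Its real or its imaginary part then has the required properties. Note that \eqref{bloch} is compatible with $2\pi$-periodicity, because $3$ divides $k$. Suppose that no such $h$ exists for a sequence of profiles $w_k$, with $k\to\infty$ and with parameters $\lambda=\mu_kk^\gamma$, $\mu_k\le A$. We pass to subsequences without further mention, and assume $\mu_k\to\mu$.

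\smallskip\noindent\emph{Step 1: choice of base points.} The functions $W_k=k^{-2/(q-2)}w_k$ satisfy
\[
-k^{-2}\Delta_\Sph W_k=\mu_k|W_k|^{p-2}W_k-|W_k|^{q-2}W_k-\kappa k^{-2}W_k ,
\]
so they are uniformly bounded by the maximum principle. Antiperiodicity in $\varphi$ gives
\[
\int_\Sph\frac{W_k^2}{\rho^2}\le k^{-2}\int_\Sph|\nabla_\Sph W_k|^2\le\int_\Sph\big(\mu_k|W_k|^{p-2}+|\kappa|k^{-2}\big)W_k^2 .
\]
Since $\rho\le1$ on $\Sph$, the compact set
\[
S_k=\{\theta\in\Sph:\ \mu_k\rho^2|W_k|^{p-2}\ge1/2\}
\]
is nonempty for large $k$. On $S_k$, both $\rho$ and $|W_k|$ are bounded below by a positive constant independent of $k$. Write $\rho=\cos\vartheta$ and $|z|=\sin\vartheta$ with $\vartheta\in[0,\pi/2]$, where $\vartheta=0$ if $N=2$. Choose a point of $S_k$ at which $\vartheta$ takes its largest value $\vartheta_k$. After a rotation this point has $\varphi=0$, and $\cos\vartheta_k\to\rho_*>0$.

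\smallskip\noindent\emph{Step 2: the limit problem.} Put $y=k\varphi$ and distinguish two cases.
\begin{itemize}
\item[(a)] $k\vartheta_k\to\infty$. Put $d=1$ and $\eta=k(\vartheta-\vartheta_k)\in\R$.
\item[(b)] $k\vartheta_k$ is bounded. Put $d=N-2$ and $\eta=kz\in\R^d$. Here $\rho_*=1$.
\end{itemize}
In both cases $k^{-2}\Delta_\Sph$ converges locally to $\rho_*^{-2}\partial_y^2+\Delta_\eta$. For (a) this follows from the expression
\[
\Delta_\Sph=\partial_\vartheta^2+\big((N-3)\cot\vartheta-\tan\vartheta\big)\partial_\vartheta+\rho^{-2}\partial_\varphi^2
\]
on $O(N-2)$-invariant functions. By elliptic estimates $W_k\to V$ in $C^2_{\rm loc}(\R\times\R^d)$, where $V\not\equiv0$ is bounded in $C^2$, satisfies $V(y+\pi,\eta)=-V(y,\eta)$, and solves
\begin{equation}\label{lim}
-\rho_*^{-2}V_{yy}-\Delta_\eta V=g(V),\qquad g(t)=\mu|t|^{p-2}t-|t|^{q-2}t .
\end{equation}
In case (b), $V$ is radial in $\eta$. Moreover, by the maximality of $\vartheta_k$,
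\begin{equation}\label{small}
g(V)V\le\tfrac12V^2\qquad\text{for large }|\eta|\text{ in case (b)}.
\end{equation}
Call a Lipschitz function $\Theta:\R\times\R^d\to\mathbb C$ \emph{admissible} if $\Theta(y+\pi,\eta)=-\omega\Theta(y,\eta)$, if it vanishes for large $|\eta|$, and if it is radial in $\eta$ in case (b). For large $k$ such a function defines an $O(N-2)$-invariant function $h$ on $\Sph$ satisfying \eqref{bloch}, so $Q_{w_k}(h)\ge0$. After multiplication by a constant depending on $k$, the volume density in the variables $(y,\eta)$ tends to $1$ locally uniformly. Hence, with $\Omega=(0,\pi)\times\R^d$,
\begin{equation}\label{stab}
\mathcal Q(\Theta):=\int_\Omega\big(\rho_*^{-2}|\Theta_y|^2+|\nabla_\eta\Theta|^2-g'(V)|\Theta|^2\big)\ge0\qquad\text{for all admissible }\Theta .
\end{equation}

\smallskip\noindent\emph{Step 3: a Jacobi field.} The function $\psi=V_y$ is bounded, $C^1$ and antiperiodic. It is not identically zero, since $V$ is nonzero and antiperiodic. It is a weak solution of
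\begin{equation}\label{lin}
-\rho_*^{-2}\psi_{yy}-\Delta_\eta\psi=g'(V)\psi .
\end{equation}
Let $\zeta_R(\eta)$ be a radial cutoff that equals $1$ for $|\eta|\le R$, vanishes for $|\eta|\ge2R$, and satisfies $|\nabla\zeta_R|\le2/R$. We claim that
\begin{equation}\label{cut}
\int_\Omega|\nabla\zeta_R|^2\psi^2\to0\qquad\text{as }R\to\infty .
\end{equation}
This is clear if $d\le1$ (for $d=0$ we take $\zeta_R=1$). Otherwise we are in case (b). Multiply \eqref{lim} by $\chi^2V$ with $\chi=e^{-\eps|\eta|}$. Using \eqref{small} and $\int_0^\pi V^2dy\le\int_0^\pi V_y^2dy$, we get
\[
\int_\Omega\chi^2V_y^2\le\int_\Omega|\nabla(\chi V)|^2\le C+\Big(\frac12+\eps^2\Big)\int_\Omega\chi^2V_y^2 ,
\]
with $C$ independent of $\eps$. Letting $\eps\to0$ gives $\psi\in L^2(\Omega)$, and \eqref{cut} follows.

\smallskip\noindent\emph{Step 4: nodal domains.} We regard $\psi$ as a function on a subset of the plane: of $(y,\eta)$ in case (a), of $(y,|\eta|)$ in case (b), and of $y$ alone if $d=0$. Let $U$ be a connected component of $\{\psi\ne0\}$ in these variables. Let $U_j$ be its translate by $j\pi$ in the $y$ direction, which is again a component.

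The function $\psi$ has opposite signs on $U_0$ and $U_1$, so these sets are disjoint. If $U_0\cap U_j\ne\emptyset$ for some $j\neq0$, then $U$ contains a path whose endpoints differ by $(j\pi,0)$. The chord theorem would then give $U_0\cap U_1\ne\emptyset$. Therefore the sets $U_j$, $j\in\Z$, are pairwise disjoint, and we may define
\[
\Theta_0=\sum_{j\in\Z}\omega^j\,\psi\,\mathbf 1_{U_j},\qquad\psi_0=\sum_{j\in\Z}\psi\,\mathbf 1_{U_j}.
\]
Both functions are Lipschitz, $\psi_0$ is antiperiodic, and $\zeta_R\Theta_0$ is admissible. Testing \eqref{lin} with $\zeta_R^2\psi_0$ on $\Omega$ and using \eqref{cut}, we find
\[
\mathcal Q(\zeta_R\Theta_0)=\mathcal Q(\zeta_R\psi_0)=\int_\Omega|\nabla\zeta_R|^2\psi_0^2\to0 .
\]
By \eqref{stab}, the Cauchy--Schwarz inequality holds for the Hermitian form of $\mathcal Q$ on admissible functions. It follows that $\mathcal Q(\Theta_0,\Theta)=0$ for every admissible $\Theta$.

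Given $\phi\in C_c^\infty(\R\times\R^d)$, take $\Theta=\sum_j(-\omega)^{-j}\phi(y+j\pi,\eta)$, averaged over $O(d)$ in case (b). This shows that $\Theta_0$ is a weak solution of \eqref{lin} in $\R\times\R^d$. The solution $\Theta_0-\psi$ vanishes on the open set corresponding to $U_0$, and the potential $g'(V)$ is bounded. By unique continuation $\Theta_0=\psi$ everywhere. But $\Theta_0=\omega\psi\ne\psi$ on $U_1$, a contradiction.
\end{proof}

\subsection{Accumulation to every order}

\begin{lemma}\label{lem:asym}
We have $\Lambda_k/k^\gamma\to c_*\in(0,\infty)$, where
\[
c_*=\inf\Bigg\{\frac{\int_0^\pi\big(\frac12V'^2+\frac1q|V|^q\big)dy}{\int_0^\pi\frac1p|V|^pdy}:\ V\in H^1_{\rm loc}(\R)\setminus\{0\},\ V(y+\pi)=-V(y)\Bigg\}.
\]
\end{lemma}

\begin{proof}
The inequalities $\int_0^\pi V^2\le\int_0^\pi V'^2$ and $|t|^p\le t^2+|t|^q$ show that $c_*>0$. Let $u=|x|^{-\delta}v\in Y_k$. Since $|\nabla u|^2\ge u_\varphi^2/|x|^2$,
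\[
I(u)\ge\int_{\R^N}|x|^{-N-\ell}\Big(\frac12v_\varphi^2+\frac1q|v|^q\Big)dx,\qquad J(u)=\frac1p\int_{\R^N}|x|^{-N-\ell}|v|^pdx .
\]
On almost every circle we can write $v=k^{2/(q-2)}V(k\varphi)$ with $V$ antiperiodic. This gives $\Lambda_k\ge c_*k^\gamma$.

Conversely, take $u=k^{2/(q-2)}|x|^{-\delta}\chi(\rho,|z|)V(k\varphi)$, with $V$ smooth and antiperiodic and with $\chi\geq0$ smooth and compactly supported in $\{\rho>0\}$. The derivatives in $\rho$ and $z$ are of lower order in $k$, so
\[
\limsup_{k\to\infty}\frac{\Lambda_k}{k^\gamma}\le\frac{\int_{\R^N}|x|^{-N-\ell}\big(\frac{|x|^2}{2\rho^2}\chi^2\int_0^\pi V'^2+\frac1q\chi^q\int_0^\pi|V|^q\big)dx}{\int_{\R^N}|x|^{-N-\ell}\,\frac1p\chi^p\,dx\int_0^\pi|V|^p}.
\]
Let $\chi$ tend to the indicator function of $\{1<\rho<2,\ |z|<\eps\}$, let $\eps\to0$, and minimize over $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We use $\nu=3$. By Lemma \ref{lem:asym} there is $C$ with $\Lambda_k\le Ck^\gamma$ for all $k$. Fix $n$, put $A=3^{n\gamma}C$, and let $m_n$ be the number $k_0$ of Proposition \ref{prop:unst}. For $m\ge m_n$ and $0\le i\le n$, let $\mathcal S_i$ be the set of essential values of $Y_{3^im}$ that do not exceed $\Lambda_{3^nm}$.

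If $i\ge1$ and $c\in\mathcal S_i$, then $c\le Am^\gamma\le A(3^im)^\gamma$. By Proposition \ref{prop:unst}, condition (U) holds for $X=Y_{3^im}$ and $Y=Y_{3^{i-1}m}$. By Proposition \ref{prop:acc}, $c$ is the limit of a strictly increasing sequence in $\mathcal S_{i-1}$. Since $\mathcal S_0\subset\sigma$ by Lemma \ref{lem:ess}(i), induction gives $\mathcal S_i\subset\sigma^{(i)}$. Finally, $\Lambda_{3^nm}\in\mathcal S_n$ by Lemma \ref{lem:ess}(ii).

The remaining assertions follow from Lemma \ref{lem:asym}, which implies that $\Lambda_{3^nm}\to\infty$ and $\Lambda_{3^n(m+1)}/\Lambda_{3^nm}\to1$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
All the sets $\sigma^{(n)}$ are nonempty, so the rank is infinite. By induction, every left neighborhood of a point of $\sigma^{(n)}$ contains a subset of $\sigma$ of order type $\boldsymbol\omega^n$. Choosing such subsets in successive disjoint intervals for $n=1,2,\dots$ gives the order type $\boldsymbol\omega^{\boldsymbol\omega}$. An open interval that meets $\sigma^{(1)}$ contains infinitely many eigenvalues, whereas a bounded interval contains only finitely many $\lambda_k$.
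\end{proof}

\subsection{The lowest odd eigenvalue}

Here instability comes from the curvature of the sphere, through the classical use of Bochner's formula (see \cite{Ji}).

\begin{proof}[Proof of Theorem \ref{th:odd}]
Take $\nu=2$, $Y=E$ and $\tau u(x_1,x')=-u(-x_1,x')$, so that $X$ consists of the functions odd in $x_1$. By Lemma \ref{lem:ess} and Proposition \ref{prop:acc}, it suffices to verify (U). A profile $w$ of type $X$ is nonconstant. The integrated Bochner formula and \eqref{sph} give
\[
\int_\Sph\big(|\nabla_\Sph^2w|^2+(N-2)|\nabla_\Sph w|^2\big)=\int_\Sph(\Delta_\Sph w)^2=\int_\Sph f_\lambda'(w)|\nabla_\Sph w|^2 .
\]
Hence the Rayleigh quotient of $-\Delta_\Sph-f_\lambda'(w)$ at $|\nabla_\Sph w|$ is at most $-(N-2)$. This function vanishes at a maximum point of $w$, so it is not a first eigenfunction. The first eigenvalue is therefore strictly less than $-(N-2)\le-\ell^2/4$. The positive first eigenfunction $h$ is even in $x_1$, because the potential is. Thus $h+\tau h=0$ and $Q_w(h)<0$.

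Finally, $q\ge2+2(2-b)/N$ is equivalent to $\ell\le2$, which implies $\ell^2\le4(N-2)$ for $N\ge3$.
\end{proof}

\section{The radial spectrum and the first eigenvalue}\label{sec:rad}

Let $u$ be a radial eigenfunction with eigenvalue $\mu$. By Lemma \ref{lem:tail}(i), $-\Delta u=\mathcal Vu$ with $|\mathcal V|\le C|x|^{-2+\eps}$ near the origin, for some $\eps>0$. So $\mathcal V$ is locally integrable to a power greater than $N/2$, and $u$ is continuous. Consequently
\begin{equation}\label{volt}
u(r)=u(0)+\int_0^rt^{1-N}\int_0^t\varrho^{N-1}\big(\varrho^{-b}|u|^{q-2}u-\mu\varrho^{-a}|u|^{p-2}u\big)d\varrho\,dt .
\end{equation}
Since $a,b<2$, this equation is solved near $r=0$ by contraction. Its solution is determined by $u(0)$ and $\mu$, and is locally Lipschitz in $\mu$ on compact parts of its interval of existence. In particular $u(0)\ne0$. After a scaling and a change of sign we may assume $u(0)=1$, which proves the uniqueness in Theorem \ref{th:rad}(i).

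By Lemma \ref{lem:tail}, every limit of $v$ at $+\infty$ is a constant $w$ with $f_\mu(w)=0$ and $F_\mu(w)>0$. On $(0,\infty)$ the function $f_\mu(t)/t$ has a single critical point, before which it increases and after which it decreases to $-\infty$. Hence $|w|$ is the largest zero $t_+$ of $f_\mu$, we have $f_\mu'(t_+)<0$, and $\pm t_+$ are the only maximum points of $F_\mu$. Therefore
\begin{equation}\label{top}
v(s)\to t_+\ \text{ or }\ v(s)\to-t_+\quad\text{as }s\to+\infty,\qquad\mathcal E(+\infty)=|\Sph|\max F_\mu .
\end{equation}
The maximality in \eqref{top} prevents nearby eigenfunctions from changing their behavior at infinity.

\begin{lemma}\label{lem:unif}
Let $u$ be a radial eigenfunction with eigenvalue $\mu$. Let $u_n$ be eigenfunctions, not necessarily radial, with eigenvalues $\mu_n\to\mu$. If $v_n\to v$ uniformly on every half-cylinder $\{s\le s_0\}$, then $v_n\to v$ uniformly on $\R\times\Sph$.
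\end{lemma}

\begin{proof}
Assume that $v\to t_+$ at $+\infty$, the other case being symmetric. If the conclusion fails, then by continuity there are $\eps\in(0,t_+)$ and, along a subsequence, points $s_n\to\infty$ with $\max_\Sph|v_n(s_n,\cdot)-t_+|=\eps$. By Lemma \ref{lem:tail}(i), a further subsequence of $v_n(\cdot+s_n,\cdot)$ converges in $C^2_{\rm loc}$ to a solution $\bar v$ of \eqref{cyl} with $\lambda=\mu$.

For fixed $s$ and $s_0$ and large $n$, Lemma \ref{lem:tail} gives
\[
\mathcal E_n(s_0)\le\mathcal E_n(s+s_n)\le\mathcal E_n(+\infty)\le|\Sph|\max F_{\mu_n}.
\]
Let $n\to\infty$ and then $s_0\to\infty$. By \eqref{top}, the function $\mathcal E$ associated with $\bar v$ is identically equal to $|\Sph|\max F_\mu$. Its derivative vanishes, so $\bar v_s=0$. Its value then forces $\bar v\equiv t_+$ or $\bar v\equiv-t_+$. This contradicts $\max_\Sph|\bar v(0,\cdot)-t_+|=\eps$.
\end{proof}

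\begin{proof}[Proof of Theorem \ref{th:rad}]
(i) The set of eigenvalues with a radial eigenfunction is closed by Lemma \ref{lem:PS}. Suppose that it contains $\mu_n\to\mu$ with $d_n:=|\mu_n-\mu|>0$. Normalize the eigenfunctions by $u_n(0)=u(0)=1$. By \eqref{volt}, $|u_n-u|\le Cd_n$ on every fixed ball for large $n$, and Lemma \ref{lem:unif} applies. Since $f_\mu'(\pm t_+)<0$, there are $s_0$ and $c_0>0$ such that, for large $n$, the bounded function $\psi_n=v_n-v$ satisfies
\[
|\psi_n''-\ell\psi_n'-c_n(s)\psi_n|\le Cd_n,\qquad c_n(s)\ge c_0,\qquad s\ge s_0 .
\]
The maximum principle gives $|\psi_n|\le Cd_n$ on $[s_0,\infty)$. Thus, in $\R^N$,
\[
|u_n-u|\le Cd_n(1+|x|)^{-\delta},\qquad|u_n|+|u|\le C(1+|x|)^{-\delta}.
\]
The function $(1+|x|)^{-\delta}$ belongs to $L^p_a\cap L^q_b$, because $\ell>0$. Testing the difference of the two equations with $u_n-u$, we obtain $\|u_n-u\|\le Cd_n$. On the other hand, $\Phi_\mu(u)=0$, $\Phi_\mu'(u)=0$ and $\Phi_\mu(u_n)=(\mu_n-\mu)J(u_n)$ by (F4). Taylor's formula yields
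\[
d_nJ(u_n)\le C\|u_n-u\|^2\le Cd_n^2 ,
\]
which is impossible since $J(u_n)\to J(u)>0$.

(ii) For a function $\phi$ and $\theta\in\Sph$, put $\phi^\theta(x)=\phi(|x|\theta)$. Let $u$ be an eigenfunction associated with $\lambda_1$. By Fubini's theorem $u^\theta\in E$ for almost every $\theta$, and
\[
0=\Phi_{\lambda_1}(u)=\frac1{|\Sph|}\int_\Sph\Phi_{\lambda_1}(u^\theta)\,d\theta+\frac12\int_{\R^N}\frac{|\nabla_\Sph u|^2}{|x|^2}dx .
\]
Since $\Phi_{\lambda_1}\ge0$ on $E$, the function $u$ is radial. Simplicity follows from (i).

As $u$ minimizes $\Phi_{\lambda_1}$, the form $\Phi_{\lambda_1}''(u)$ is nonnegative. Let $\phi\in C^1_c(\R^N\setminus\{0\})$ have zero mean on every sphere centered at the origin. Applying the form to $\phi^\theta$, averaging over $\theta$, and using the Poincar\'e inequality on $\Sph$, we get
\begin{equation}\label{coer}
\Phi_{\lambda_1}''(u)(\phi,\phi)\ge(N-1)\int_{\R^N}\frac{\phi^2}{|x|^2}dx .
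\end{equation}
Suppose that $\mu_n\to\lambda_1$ are eigenvalues different from $\lambda_1$, with eigenfunctions $u_n\in\M$. By Lemma \ref{lem:PS} we may assume that $u_n\to u$ in $E$, with $u$ as above. Then $\iint e^{-\ell s}|v_n-v|^q\to0$, and the $v_n$ are uniformly Lipschitz. So $v_n\to v$ uniformly on half-cylinders, and hence on $\R\times\Sph$ by Lemma \ref{lem:unif}. The potentials of the forms $\Phi''_{\mu_n}(u_n)$ and $\Phi''_{\lambda_1}(u)$ differ by $|x|^{-2}(f_{\lambda_1}'(v)-f'_{\mu_n}(v_n))$. Therefore, for large $n$, \eqref{coer} holds for $\Phi''_{\mu_n}(u_n)$ with $\frac12$ in place of $N-1$.

The function $\psi=x_i\partial_ju_n-x_j\partial_iu_n$ has zero spherical means, solves the linearized equation in $\R^N\setminus\{0\}$, and satisfies $|\psi|\le|x||\nabla u_n|$. Let $\zeta_R\in C_c^\infty(\R^N\setminus\{0\})$ be radial, equal to $1$ for $1/R\le|x|\le R$, and such that $|\nabla\zeta_R|\le C/|x|$. Then
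\[
\frac12\int_{\R^N}\frac{\zeta_R^2\psi^2}{|x|^2}dx\le\Phi_{\mu_n}''(u_n)(\zeta_R\psi,\zeta_R\psi)=\int_{\R^N}|\nabla\zeta_R|^2\psi^2dx\to0\qquad\text{as }R\to\infty .
\]
Thus $\psi=0$ for all $i,j$, and $u_n$ is radial for large $n$. This contradicts (i).
\end{proof}

\end{document}
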